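\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Orthogonal modular forms modulo a split prime]{The ring of orthogonal modular forms\\ modulo a split prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

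\begin{abstract}
We prove that the ring of vector-valued modular forms in characteristic $p$
on an orthogonal Shimura variety of even dimension at least $6$ is not finitely
generated when $p$ is odd and the group is split at $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a quadratic lattice of signature $(n,2)$ with $n\geq 3$, let $p$ be an odd
prime at which $L$ is self-dual, and put $\FF=\overline{\FF}_p$. The Shimura variety of
${\rm GSpin}(L)$, with hyperspecial level at $p$ and sufficiently small level away from $p$,
has a smooth reduction $S$ of dimension $n$ over $\FF$, see \cite{MP}. The lattice $L$ gives
a vector bundle $\cH$ on $S$ with a quadratic form and an isotropic line bundle
$\omega\subset \cH$. We put $\cT=\omega^{\perp}/\omega$. Each character $\lambda$ of a
maximal torus defines a line bundle on the space of isotropic flags of $\cT$, and its direct
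image on $S$ is the automorphic vector bundle $\mathcal V(\lambda)$. The modular forms of
all weights make up the ring
$$
\cR(S)=\bigoplus_{\lambda} H^0(S,\mathcal V(\lambda))\, .
$$

The scalar-valued forms, the sections of the powers of $\omega$, form a finitely generated
subring, as follows from the construction of the minimal compactification \cite{MP2}.
Finiteness theorems for modules of vector-valued forms over rings of scalar-valued forms
were proved by Yamauchi \cite{Y}. Over $\CC$ one does not expect finite generation when all
weights are allowed: Grundh showed that it fails for Siegel modular forms of degree $2$,
which is the case $n=3$, see \cite{vdG}.

This does not decide the question in characteristic $p$. There one has many more forms,
such as the Hasse invariants, and line bundles that are only nef over $\CC$ can become
semi-ample \cite{Keel}. Koskivirta \cite{K1,K2} considered the ring $\cR(S)$ for all
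Shimura varieties of Hodge type and viewed it as a Cox ring of the flag space. He conjectured
that the subring of forms coming from the stack of $G$-zips is finitely generated, and proved
this for ${\rm Sp}(4)$ and for the forms of ${\rm GL}(3)$.

\bigskip

Here we treat the finite generation of $\cR(S)$ itself for the split even orthogonal groups.
If $n=2r$ the maximal isotropic subspaces of $\cT$ fall into two families. We let
$\cG\to S$ be the Grassmann bundle of either family and $\cL$ the dual of the determinant of
its tautological bundle.

\begin{theorem}\label{main}
Suppose that $n\geq 6$ is even and that $L\otimes\ZZ_p$ is a sum of hyperbolic planes.
Then the $\FF$-algebra $\cR(S)$ is not finitely generated. More precisely, its subalgebra
$$
\cR'=\bigoplus_{j,k\in\ZZ} H^0(\cG,\cL^j\otimes\omega^k)
$$
is not finitely generated.
\end{theorem}

For a given lattice of even rank at least $8$ the hypothesis holds for a set of primes of
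density at least $1/2$. It holds for all odd primes if $L$ is the even unimodular lattice of
signature $(10,2)$, $(18,2)$ or $(26,2)$; the second of these is the period lattice of
elliptic K3 surfaces. For the period lattice of cubic fourfolds it holds if
$p\equiv 1 \pmod 3$.

The obstruction lies in the interior of $S$, on the stratum of height $r$. This stratum has
two kinds of boundary divisors, and it has a self-map that expands one kind and contracts the
other, in the way the partial Frobenius maps do on a Hilbert modular surface at a split prime.
From this we derive a bound for the poles of certain scalar-valued forms on an Igusa cover,
and we show that forms attaining the bound have constant leading terms along the stratum. By
taking norms along $p$-power isogenies we then produce forms that come arbitrarily close to
the bound and whose leading terms are far from constant. The underlying phenomenon, a limit of
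moving divisor classes that does not move itself, goes back to Zariski \cite{Z}; see
\cite{T} for examples over finite fields.

\section{The proof of Theorem \ref{main}}

The ring $\cR'$ is the part of $\cR(S)$ with weights in a subgroup. It is thus the ring of
invariants of a diagonalizable group, and it is finitely generated if $\cR(S)$ is. So it is
enough to prove the second statement. We write $n=2r$ with $r\geq 3$.

We pass freely to perfections without changing the notation. A function on the perfection of
a variety has a $p$-power that is defined on the variety, so divisors and degrees still make
sense. All divisors have rational coefficients and $\sim$ denotes $\QQ$-linear equivalence.
We use the following known facts.

\smallskip

(i) (See \cite{MP,HP}.) The line bundle $\omega$ is ample. The Kuga--Satake abelian scheme on
$S$, whose first cohomology is modelled on the Clifford algebra of $L$, defines a finite map
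from $S$ to a moduli space of polarized abelian varieties with level structure prime to $p$.
There is an $F$-crystal on $S$ which gives, for each point with values in a perfect ring $R$,
a projective $W(R)$-module $M$ with a perfect quadratic form and a $\sigma$-linear isometry $F$
of $M[1/p]$. The lattice $FM$ is in position $(p^{-1},1,\ldots,1,p)$ with respect to $M$. We
have $M/pM=\cH$, and $M\cap F^{-1}M$ is the kernel of $M\to \cH/\omega^{\perp}=\omega^{-1}$.
The two families of maximal isotropic subspaces of $M$ are labelled globally, by signs $\pm$,
and since the group is split $F$ preserves the signs. By an \emph{isogeny} between two points
we mean a $p$-power quasi-isogeny of the abelian schemes that respects the crystalline tensors.
It identifies the two modules $M[1/p]$ together with $F$, the forms and the signs.

(ii) (See \cite[Section 7]{SZ}, \cite{HP} and \cite[1.6.1, 2.4.2]{Katz}.) A geometric point is
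either supersingular or has a height $h$ with $1\leq h\leq r+1$. In the second case
$$
M=N\oplus M_0\oplus N^{\vee},
$$
where $F$ is bijective on $M_0$, and the \emph{negative part} $N$ is isotropic of rank $h$ and
slope $-1/h$, with $F^{-1}N\subset N$ of colength $1$. The locus $S_h$ of height $h$ is
non-empty of pure dimension $2r+1-h$, and over its perfection the negative parts form a
subcrystal. The supersingular locus has dimension $r-1$. The ordinary locus $S_1$ and the locus
$S_r$ are central leaves. A point of height $r+1$ has a sign, namely that of $N$.

(iii) (See \cite{HK}.) The perfect Igusa variety of a central leaf, which trivializes the
$p$-divisible group with its tensors, is a pro-\'etale torsor over the perfection of the leaf
under a profinite group $\Gamma$. The action extends continuously to the group $J$ of
self-quasi-isogenies respecting the tensors, in which $\Gamma$ is open. For $\gamma\in J$ the
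points $x$ and $\gamma x$ are related by an isogeny given by $\gamma$. The image of $J$ in
$\SO(M[1/p])$ is the centralizer of $F$, and that of $\Gamma$ is the stabilizer of $M$ in it.

\smallskip

A superscript $f$ will indicate the locus of finite height. The \emph{index} of a lattice $N'$
in a lattice $N$ is the integer $i$ with $\det N'=p^i\det N$. Two elementary facts will be used
several times. Over a perfect domain, two projective lattices that agree at the generic point
are equal. At a geometric point of height $h$, the lattices in $N[1/p]$ stable under $F^{-1}$
are the $F^{-i}N$; here $i$ is the index, and $F^{-h}N=pN$.

\bigskip

We start by lifting the negative part to a formal neighbourhood. The iteration we use is the
usual one for unit root vectors, due to Dwork.

\begin{lemma}\label{lift}
Let $R$ be a complete Noetherian local domain with algebraically closed residue field, and
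consider a point in $S(R)$ whose closed point has height $h$. Over the perfection of $R$ the
module $M$ has a unique isotropic direct summand $N_R$ lifting the negative part such that
$\det N_R$ has a generator fixed by $\varphi=p\wedge^hF$. It has the following properties.
\begin{enumerate}
\item At every geometric point of $\Spec R$ it is the direct sum of the negative part and a
crystal of slope $0$. The map $F^{-1}$ preserves $N_R$ and $N_R^{\perp}$, and
$N_R/F^{-1}N_R=\omega^{-1}$.
\item If $R\to R'$ is a homomorphism of such rings, local or not, then $N_{R'}$ is contained in
the pullback of $N_R$.
\item An isogeny of two such points identifies $N_R[1/p]$ with $N'_R[1/p]$, and the index of
$N'_R$ in $N_R$ is the same at all points of $\Spec R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the existence we may take $R=\kappa[[t_1,\ldots,t_n]]$ and evaluate the crystal on
$W(\kappa)[[t_1,\ldots,t_n]]$ with $\sigma(t_i)=t_i^p$. The map $\varphi$ preserves
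$\wedge^hM$. Lift the negative part to any isotropic direct summand and let $\xi_0$ generate its
determinant, with $\varphi\xi_0\equiv\xi_0$ modulo the $t_i$. Then $\varphi^{\nu}\xi_0$
converges to a fixed vector $\xi\equiv\xi_0$. The equations that express decomposability and
isotropy pass to the limit, so $\xi$ defines a summand $N_R$.

Now observe that in a finite free module with a $\sigma$-linear endomorphism, a fixed vector
that vanishes at the closed point is zero. Indeed, choose a valuation of rank one dominating $R$.
The minimum $v$ of the valuations of the coordinates modulo $p$ satisfies $v>0$ and $v\geq pv$.
So the vector is divisible by $p$, and we can repeat the argument. This proves the uniqueness.
It also shows that for two isogenous points the vectors $\xi$ differ by a factor in $\QQ_p^*$,
which gives (3).

At any point the slopes of $N_R$ add up to $-1$, and so do the negative slopes of $M$. Hence
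$N_R$ has all the negative slopes and no positive one. With (i) and (ii) this gives (1). By
duality $F$ preserves $M/N_R$. The natural map $N_{R'}\to M/N_R$ is a fixed vector of the
endomorphism $u\mapsto FuF^{-1}$ of ${\rm Hom}(N_{R'},M/N_R)$. It vanishes at the closed point
by (1), and (2) follows from the observation above.
\end{proof}

On $S_h$ the map $pF^h$ is bijective on $N/F^{-1}N=\omega^{-1}$. The dual of a fixed generator
is a generator $a_h$ of $\omega$, well defined up to $\FF_{p^h}^*$. A power of $a_h$ is thus a
nowhere vanishing form on $S_h$; it plays the role of the higher Hasse invariants of
\cite{vdGK,O}. By an \emph{arc} we mean a point with values in $\FF[[t]]$.

\begin{lemma}\label{arc}
Consider an arc with generic point of height $h$ and closed point of height $h+1$.
\begin{enumerate}
\item The order of $a_h$ along the arc is positive.
\item For an isogenous arc let $i_h$ and $i_{h+1}$ be the indices of its negative parts, at the
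generic and at the closed point, in those of the given arc. Then the order of $a_h$ along the
second arc is $p^d$ times that along the first, where
$$
d=h\,i_{h+1}-(h+1)\,i_h\, .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be an algebraic closure of $\FF((t))$, with valuation $v$ and valuation ring $O$. Write
$N$ for the summand of Lemma \ref{lift}, taken over $O$. Over $K$ it is $N_h\oplus W(K)z$ with
$N_h$ the negative part and $Fz=z$. The valuation of a vector in $(N/pN)\otimes K$ will mean the
minimum of the valuations of its coordinates.

Since $F^{-1}$ is $\sigma^{-1}$-linear and preserves $N$, we have $v(z)\geq v(z)/p$, so that
$v(z)\geq 0$. In fact $v(z)>0$, because $F^{-1}$ is nilpotent on $N/pN$ at the closed point. On
the quotient of $N/pN$ by the saturation of $Oz$ the map $F^{-1}$ is nilpotent with cokernel
$\omega^{-1}$. So this quotient has a basis $m,F^{-1}m,\ldots,F^{1-h}m$. Choose $u\in N_h$,
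not in $F^{-1}N_h$, with $pF^hu=u$. Its image in $\omega^{-1}$ is $a_h^{-1}$. The vector
$u\wedge F^{-1}u\wedge\cdots\wedge F^{1-h}u\wedge z$ generates $\det N$ over $K$ and is fixed up
to sign by $p\wedge^{h+1}F$, hence it generates $\det N$ over $O$. This gives
\begin{equation}\label{vz}
v(z)=(1+p^{-1}+\cdots+p^{1-h})\,v(a_h)
\end{equation}
and proves (1).

Put $j=i_{h+1}-i_h$. By Lemma \ref{lift}(3) the summand $N'$ of the second arc is, over $K$,
equal to $F^{-i_h}N_h\oplus W(K)p^jz$. Therefore $N'=p^jF^dN$ with $d=hj-i_h$. The map
$p^jF^d:N\to N'$ is a $\sigma^d$-linear bijection commuting with $F$. Since the order of $a_h$
is defined in terms of $(N,F)$, it gets multiplied by $p^d$.
\end{proof}

\begin{lemma}\label{extend}
Let $T$ be a normal variety with a morphism $x:T\to S^f$. Let $x'$ be a morphism to $S$, defined
on a dense open subset of $T$ and isogenous to $x$ there. Then $x'$ and the isogeny extend
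over $T$.
\end{lemma}

\begin{proof}
After a Frobenius cover of $T$ we may assume that $x'$ and the isogeny are defined before
perfection. Let $T'$ be the normalization of the closure of the graph of $x'$ in $T\times S$.
Good reduction is invariant under isogeny, so $T'\to T$ is proper by (i). The isogeny extends
over $T'$ by \cite[I.2.7]{FC}. Suppose that a fibre of $T'\to T$ contains a complete curve. On
this curve $x'^*M$ is a lattice in a constant isocrystal of finite height. By (ii) it is
determined at the geometric generic point by the index of its negative part and by a
$\ZZ_p$-lattice in the part of slope $0$. So it is constant, and $x'^*\omega$ has degree $0$ on
the curve. This contradicts the ampleness of $\omega$. Hence $T'\to T$ is finite and birational,
that is, an isomorphism.
\end{proof}

\bigskip

Next we study the stratum of height $r$. Let $X$ be the normalization of the closure of $S_r$ in
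$S$. It has dimension $r+1$ and the complement of $X^f$ has codimension at least $2$.

The variety $X$ is projective. To see this, let $g$ be the dimension of the Kuga--Satake variety.
On $S_r$ its slopes are the numbers $\frac12+\frac{1}{2r}(\pm1\pm\cdots\pm1)$ with $r$ signs, so
its $p$-rank is $2^{1-r}g\leq g/4$. On the other hand, a non-zero nilpotent element of
$\mathfrak{so}(L)$ acts on the Clifford algebra with rank at least that of a root vector, which
is $g/2$. So a degeneration would have toric rank at least $g/2$, and this exceeds the $p$-rank.

By Lemma \ref{arc}(1) we have on $X^f$
$$
\dv(a_r)=\Delta^++\Delta^-\, ,
$$
where $\Delta^{\pm}$ is effective and its support is the set of points of height $r+1$ and sign
$\pm$. We use the same notation for the closures in $X$.

On $S_r$ the crystal $M_0$ has rank $2$. Its two isotropic lines are distinguished by the sign of
their sum with $N$, so they are stable under $F$. Multiplication by $p$ on the line of sign $-$
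and by $p^{-1}$ on the other one lifts to a central element of $J$. By (iii) we obtain an
automorphism $\Phi$ of the perfection of $S_r$ that changes the lattice $M$ in this way. By Lemma
\ref{extend}, applied to $\Phi$ and its inverse, it extends to $X^f$. In Lemma \ref{arc} we now
have $i_r=0$, and $i_{r+1}=\mp1$ on $\Delta^{\pm}$. Hence
\begin{equation}\label{Phi}
\Phi^*\Delta^+=p^{-r}\Delta^+, \qquad \Phi^*\Delta^-=p^{r}\Delta^- \, .
\end{equation}
Let $c:C\to X$ be a map from a smooth complete curve that sends the generic point into
$\Delta^{\pm}\cap X^f$. For $\nu\geq 0$ the map $c_{\nu}=\Phi^{-\nu}c$ and its isogeny with $c$
extend over $C$. We have $c_{\nu}^*M=F^{\mp\nu}c^*M$ at the generic point, hence everywhere, and
therefore
\begin{equation}\label{curve}
\deg c_{\nu}^*\omega=p^{\mp\nu}\deg c^*\omega\leq p^{\nu}\deg c^*\omega\, .
\end{equation}

\begin{proposition}\label{const}
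Both $\Delta^+$ and $\Delta^-$ are non-zero on every component of $X$. The regular functions on
$X^f\setminus\Delta^+$ and on $X^f\setminus\Delta^-$ are locally constant.
\end{proposition}

\begin{proof}
Replacing $\Phi$ by its inverse interchanges the signs, so we treat one sign. For a rational
function $f$ put $f_{\nu}=(f\circ\Phi^{\nu})^{p^{r\nu}}$. By \eqref{Phi} a bound
$\dv f+b\Delta^+\geq 0$ implies the same bound for $f_{\nu}$. For a curve $c$ as above, on which
$f$ is defined, we have $\deg(f_{\nu}\circ c_{\nu})=p^{r\nu}\deg(f\circ c)$. Since $r>1$ we
conclude from \eqref{curve}:
\begin{itemize}
\item[$(*)$] If there is a $k$ such that every $f_{\nu}\circ c_{\nu}$ is a quotient of two
sections of $c_{\nu}^*\omega^k$, then $f\circ c$ is constant.
\end{itemize}

Suppose that there are components on which $\Delta^-=0$, and restrict to their union, which is
stable under $\Phi$. There $\Delta^+\neq0$, since $\omega$ is ample. Choose a non-constant curve
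$c$ in $\Delta^+$ and a quotient $f$ of two sections of some $\omega^k$ that do not vanish
identically on $c$, with $f\circ c$ not constant. The sections of $\omega^k$ are the functions
with poles bounded by $k\Delta^+$. So $f_{\nu}$ is a quotient of two sections of $\omega^k$ that
do not vanish identically on $c_{\nu}$. This contradicts $(*)$.

Now let $f$ be regular on $X^f\setminus\Delta^+$. Choose $b$ with $b\Delta^+$ integral and
$\dv f+b\Delta^+\geq0$, and choose $k$ such that $\omega^k(-b\Delta^+)$ is generated by its
sections on $X$. If $s$ is such a section, then $s$ and $sf_{\nu}$ are sections of $\omega^k$.
For a curve $c$ in $\Delta^-$ we can take $s$ not identically zero on $c_{\nu}$, so $(*)$
applies. Thus $f$ is constant on each component of $\Delta^-\cap X^f$. There is then a non-zero
polynomial $P$ such that $u=P(f)$ vanishes on $\Delta^-$, say
$\dv u\geq\epsilon\Delta^--b'\Delta^+$ with $\epsilon>0$. By \eqref{Phi}
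$$
\dv u_{\nu}\geq \epsilon\, p^{2r\nu}\Delta^--b'\Delta^+\, .
$$
Intersecting with $\omega^r$ on each component we find that $u_{\nu}=0$ for large $\nu$. Hence
$P(f)=0$ and $f$ is locally constant.
\end{proof}

\begin{corollary}\label{cover}
Let $X_0$ be a component of $X^f\setminus\Delta^+$ or of $X^f\setminus\Delta^-$, and let $E$ be an
irreducible normal variety with a finite surjective map to $X_0\times\GG_m^s$ for some $s\geq0$.
Then a regular function on $E$ is constant on each irreducible component of a fibre of
$E\to\GG_m^s$, and negative powers of $\omega$ have no non-zero sections on $E$.
\end{corollary}

\begin{proof}
The coefficients of the characteristic polynomial of a regular function are functions on
$\GG_m^s$. This gives the first statement. A section of $\omega^{-k}$ times $a_r^k$ gives, after
taking a power, a regular function that vanishes over the non-empty divisor $\dv(a_r)$ of $X_0$.
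Its norm is a function on $\GG_m^s$ that vanishes everywhere, so the section is zero.
\end{proof}

\bigskip

We now pass to the Igusa variety of the ordinary locus, and from here on $\Gamma$ and $J$ refer
to it. Over it $M$ is spanned by
$$
\ZZ_p\,e\oplus\Lambda\oplus\ZZ_p\,e^*, \qquad Fe=pe,\quad F|_{\Lambda}=1,\quad Fe^*=p^{-1}e^*,
$$
with $\Lambda$ a sum of $r$ hyperbolic planes over $\ZZ_p$. Let $\Gamma_m\subset\Gamma$ be the
principal congruence subgroup of level $p^m$, let $Y_m$ be the normalization of $S$ in the
corresponding finite \'etale cover of $S_1$, and put $Y=Y_1$ and $V=\Lambda/p\Lambda$. On the
ordinary locus of $Y$ we have $\cT=V\otimes\cO$. The vector $e$ gives the section $a=a_1$ of
$\omega$ on $Y$, which vanishes exactly on the non-ordinary locus.

For $y\in Y_m^f$ of height $h$ we apply Lemma \ref{lift} to the completed local ring at a
geometric point over $y$, which is a domain since $Y_m$ is normal. At its generic point $N_R$ is
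spanned by $e^*$ and an isotropic direct summand $P_y\subset\Lambda$ of rank $h-1$, well defined
up to $\Gamma_m$. We denote its reduction by $I_y\subset V$. Lemma \ref{lift}(2) shows that $I_y$
can only grow under specialization. In particular it is constant on each irreducible component
of a height stratum, and for a subspace $V'\subset V$ the condition $I_y\subset V'$ is open. The
sign of a point of height $r+1$ determines and is determined by the family of $I_y$. On $Y$ we can
write
$$
\dv(a)=\sum_{\ell}D_{\ell}\, ,
$$
where $\ell$ runs through the isotropic lines of $V$ and $D_{\ell}$ collects the components whose
generic point $y$ has $I_y=\ell$. If $y\in Y^f$ lies on $D_{\ell}$, then $\ell\subset I_y$.

We fix a maximal isotropic subspace $I\subset V$ of the family that defines $\cG$ and put
$$
\Sigma=\sum_{\ell\subset I}D_{\ell}, \qquad D=\sum_{\ell\not\subset I}D_{\ell}\, .
$$
For $k\in\ZZ$ let $A_k$ be the space of regular functions on the ordinary locus of $Y$ whose
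poles along the components of $\Sigma$ are bounded by $k\Sigma$. Multiplication by $a^k$
identifies it with $H^0(Y\setminus D,\omega^k)$. We put $A=\bigoplus_k A_k$.

\begin{lemma}\label{quotient}
If $\cR'$ is finitely generated, then so is $A$.
\end{lemma}

\begin{proof}
Let $\cR'_Y$ be the ring defined like $\cR'$, with $\cG\times_SY$ in place of $\cG$. It is a
finite product of normal domains and $\cR'$ is its ring of invariants under $\Gamma/\Gamma_1$. By
the finiteness of integral closure it is finitely generated if $\cR'$ is. We show that $A$ is a
quotient of $\cR'_Y$.

Take a generically ordinary arc through a point of height $2$ of $D_{\ell}$, and use the notation
of the proof of Lemma \ref{arc}. Then $z$ spans $\ell$. Choose an isotropic $z'\in V$ with
$(z,z')=1$ and let $V''$ be the orthogonal complement of $z$ and $z'$. Viewing $a$ as an element
of $O$ we claim that
\begin{equation}\label{T}
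\cT=O\,a^{-1}z\oplus (V''\otimes O)\oplus O\,az'\, .
\end{equation}
By \eqref{vz} the vector $a^{-1}z$ is primitive in $N/pN$. It stays primitive in $\cT$, since $N$
is isotropic and pairs non-trivially with $\omega$ at the closed point. The vectors of $V''$ lie
in $(N^{\perp}/pN^{\perp})\otimes K$ and are fixed by $F^{-1}$, so they are integral for the same
reason as $z$. As $\cT$ is self-dual, \eqref{T} follows.

For a maximal isotropic $I'\subset V$ let $s_{I'}$ be a generator of $\wedge^rI'$. By \eqref{T}
its order as a section of $\wedge^r\cT$ along a component of $D_{\ell}$ is $\ord(a)$ if
$\ell\subset I'$ and $-\ord(a)$ otherwise. Pairing with $a\,s_{I'}$ therefore defines a regular
section of $\cL\otimes\omega$ that vanishes over $D_{\ell}$ for all $\ell\subset I'$. Let $\psi$
be the product of these sections for all $I'$ with $I'\cap I=0$. Every isotropic line not in $I$
lies in such an $I'$, so $\psi$ vanishes over all of $D$.

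Given a section of $\cL^j\otimes\omega^k$, evaluate it on $s_I^{\otimes j}$ over the ordinary
locus and divide by $a^k$. Since $s_I$ has the same order as $a$ along $\Sigma$, the result lies
in $A_{k-j}$. This defines a ring homomorphism $\cR'_Y\to A$ that sends $\psi$ to a non-zero
constant in $A_0$. For $f\in A_k$ the section $fa^k\psi^m$ is regular when $m$ is large, and it
maps to a non-zero multiple of $f$.
\end{proof}

\bigskip

It remains to show that $A$ is not finitely generated. For this we use isogenies. Let
$\Lambda'=\gamma\Lambda$ with $\gamma\in\SO(\Lambda[1/p])$. We lift $\gamma$ to an element of $J$
that fixes $e$ and $e^*$. By (iii) and Lemma \ref{extend} we obtain for large $m$ a morphism
$$
\pi=\pi_{\Lambda'}:Y_m^f\to S^f,
$$
isogenous to the projection, such that $\pi^*M$ is spanned by $e$, $\Lambda'$ and $e^*$ on the
ordinary locus. By Lemma \ref{lift}(3) the index of the negative part of $\pi^*M$ in that of $M$
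at a point $y$ is
\begin{equation}\label{index}
i(y)=\text{the index of $\Lambda'\cap P_y[1/p]$ in $P_y$}\, .
\end{equation}
Write $|z|_{\Lambda'}=\min\{p^j: p^jz\in\Lambda'\}$. Lemma \ref{arc} with $h=1$ shows that along
a prime divisor with $P_y=\ZZ_pz$ we have
\begin{equation}\label{order}
\ord(\pi^*a)=|z|_{\Lambda'}\,\ord(a)\, .
\end{equation}

Let $Z$ be an irreducible component of the locus of height $r$ in $Y$ and let $I_0$ be the value
of $I_y$ on it. Let $I_1$ be one of the two maximal isotropic subspaces containing $I_0$, and let
$Z_1$ be the normalization of the set of points $y\in\overline{Z}\cap Y^f$ with
$I_y\subset I_1$. It is finite and surjective over a variety $X_0$ as in Corollary \ref{cover}.
We put
$$
q=1+p^{-1}+\cdots+p^{1-r}, \qquad \theta=\frac{q}{q-1}=\frac{p^r-1}{p^{r-1}-1}\, .
$$

\begin{lemma}\label{classes}
The divisors $D_{\ell}$ are $\QQ$-Cartier on $Y^f$. On $Z_1$ we have
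$$
D_{\ell}\sim -p\,\omega \quad\text{if $\ell\subset I_0$}, \qquad
D_{\ell}\sim q\,\omega \quad\text{if $\ell\subset I_1$, $\ell\not\subset I_0$},
$$
and the other $D_{\ell}$ do not meet $Z_1$.
\end{lemma}

\begin{proof}
Choose a hyperbolic pair $x,x'$ in $\Lambda$ such that $x$ reduces into $\ell$, let $\Lambda_0$ be
its orthogonal complement, and take
$\Lambda'=\ZZ_p\,p^{-1}x\oplus\Lambda_0\oplus\ZZ_p\,px'$. Let $z=\alpha x+z_0+\beta x'$ be a
primitive isotropic vector of $\Lambda$ whose reduction is orthogonal to $\ell$, so that
$p\mid\beta$. If the reduction is not in $\ell$, then $|z|_{\Lambda'}=1$. If it is in $\ell$, then
isotropy gives $p^2\mid\beta$ and $|z|_{\Lambda'}=1/p$. By \eqref{order} we have
$$
(1-1/p)\,D_{\ell}=\dv(a)-\dv(\pi^*a)
$$
on the open part of $Y_m^f$ where $I_y\perp\ell$. This part contains the support of $D_{\ell}$,
and taking norms we see that $D_{\ell}$ is $\QQ$-Cartier on $Y^f$.

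On the same open part \eqref{index} gives $i(y)=-1$ if $\ell\subset I_y$ and $i(y)=0$ otherwise.
Let $\ell\subset I_1$. On a finite normal cover of $Z_1$ that maps to $Y_m$, Lemma \ref{arc} with
$h=r$ gives $\dv(\pi^*a_r)=p^d\dv(a_r)$, with $d=1$ if $\ell\subset I_0$ and $d=-r$ otherwise.
Hence $(1-1/p)D_{\ell}\sim(1-p^d)\,\omega$ on this cover, and by taking norms also on $Z_1$. The
last statement is clear.
\end{proof}

We use this to bound the poles of the elements of $A$. Choose a line $\ell_0\subset I$ and a
complete flag
$$
I=V_0\subset V_1\subset\cdots\subset V_{r-1}=\ell_0^{\perp}\, .
$$
Let $U\subset Y^f$ be the open set where $I_y\subset\ell_0^{\perp}$, and let $D_i$ be the sum of
the $D_{\ell}$ with $\ell\subset V_i$ and $\ell\not\subset V_{i-1}$. On $U$ we have
$D=D_1+\cdots+D_{r-1}$.

Call a component $Z$ as above \emph{adapted} if $I_0\oplus I=\ell_0^{\perp}$. Such components
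exist, because $\Gamma$ acts transitively on the isotropic subspaces of dimension $r-1$. For an
adapted $Z$ we take $I_1=I_0+\ell_0$. This is the only maximal isotropic subspace between $I_0$
and $\ell_0^{\perp}$, so $Z_1$ is the normalization of $\overline{Z}\cap U$. We have
$I_1\cap I=\ell_0$. The number of lines in $V_i$ but not in $V_{i-1}$ is $p^{i-1}$ for $I_0$ and
$p^i$ for $I_1$. As $-p+(p-1)q=-p^{1-r}$, Lemma \ref{classes} gives on $Z_1$
\begin{equation}\label{restr}
\Sigma\sim q\,\omega,\qquad D_i\sim-p^{i-r}\omega,\qquad D\sim-(q-1)\,\omega\, .
\end{equation}

The irreducible components of $D_1\cap\cdots\cap D_{r-1}$ in $U$ are exactly the sets
$\overline{Z}\cap U$ with $Z$ adapted. Indeed, an adapted $Z$ lies in every $D_i$ by \eqref{restr}
and Corollary \ref{cover}. Conversely, at a point $y$ of the intersection $I_y$ maps onto
$\ell_0^{\perp}/I$, so the height is at least $r$. Every component has dimension at least $r+1$,
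since the $D_i$ are $\QQ$-Cartier, so its generic point is that of an adapted $Z$.

Choose a positive integer $m_0$ such that the divisors $G_i=m_0p^{-i}D_i$ are Cartier on $U$ and
define isomorphic line bundles on each of the $Z_1$; this is possible by \eqref{restr}. Consider
the normalized blow-up of $U$ in the ideal $\sum_i\cO(-G_i)$. Its exceptional divisor has
dimension $2r-1$ and is finite over a ${\mathbb P}^{r-2}$-bundle on $D_1\cap\cdots\cap D_{r-1}$,
which also has dimension $2r-1$. So the normalization of each exceptional component is finite and
surjective over some $Z_1\times{\mathbb P}^{r-2}$. Let $\tilde U$ be the open part of the blow-up
where each of the $\cO(-G_i)$ generates the ideal. On $\tilde U$ the pullback of $D$ is a positive
multiple of the exceptional divisor, and the normalization $E$ of any of its components has a
finite surjective map
$$
E\to Z_1\times\GG_m^{r-2}\, .
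$$
Thus Corollary \ref{cover} applies to $E$. By \eqref{restr} we have $\Sigma+\theta D\sim0$ on $E$.

\begin{proposition}\label{upper}
For $f\in A_k$ we have $\dv f+k(\Sigma+\theta D)\geq0$ on $\tilde U$.
\end{proposition}

\begin{proof}
We work on a connected component of $\tilde U$ on which $f\neq0$. For large $\mu$ the divisor
$\dv f+k\Sigma+\mu D$ is effective on $U$, hence on $\tilde U$. If $D=0$ on the component we are
done. Otherwise let $\mu$ be the least rational number for which the divisor is effective there.
Then it does not contain some exceptional component, so its class is effective on the
corresponding $E$. This class is $(kq-\mu(q-1))\,\omega$, and Corollary \ref{cover} gives
$\mu\leq k\theta$.
\end{proof}

\bigskip

We now construct forms that nearly attain this bound, and test them on a curve. Fix an $E$ as
above, with its adapted component $Z$. Let $I_2\neq I_1$ be the second maximal isotropic subspace
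containing $I_0$. The dimension of $I_2\cap I$ is at most $1$ and its parity differs from that of
$I_1\cap I$, so $I_2\cap I=0$.

Choose a closed point $\tilde y$ of $E$ of height $r$ near which $E$ is embedded in $\tilde U$.
The normalization of $\overline{Z}$ is projective and its supersingular locus has codimension at
least $2$. By Proposition \ref{const} the points with $I_y=I_2$ form a non-empty divisor in its
part of finite height. A general complete intersection of sufficiently ample divisors through the
image of $\tilde y$ is therefore an irreducible complete curve $C$ that has no supersingular
points and meets this divisor. Let $b>0$ be the sum of the orders of $a_r$ at the points of the
normalization of $C$ where $I_y=I_2$.

\begin{proposition}\label{lower}
There are rational numbers $\theta_{\nu}<\theta$ converging to $\theta$ such that
$(\Sigma+\theta_{\nu}D)\cdot C\geq b$, and such that for all sufficiently divisible $k>0$ the
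linear system $|k(\Sigma+\theta_{\nu}D)|$ on $Y^f$ has no base points.
\end{proposition}

\begin{proof}
Write $\Lambda=P\oplus P'$ with $P$ and $P'$ isotropic and $P$ a lift of $I$. For $\nu\geq1$ take
$\Lambda'=p^{-\nu}P\oplus p^{\nu}P'$ and $\pi=\pi_{\Lambda'}$. For a primitive $z\in\Lambda$ we
have
$$
|z|_{\Lambda'}=p^{\nu}\max\bigl(\|z\bmod P\|,\,p^{-2\nu}\bigr),
$$
with $\|\cdot\|$ the norm of the lattice $\Lambda/P$. By \eqref{order} the norm of
$\dv(\pi^*a)$ from $Y_m$ to $Y$ is found by averaging this over $\Gamma_1$, for $z$ isotropic.
Equivalently we average over the isotropic lifts of $I$, which are the graphs of $p\beta$ with
$\beta:P\to P'$ alternating.

If $z$ does not reduce into $I$, the value is always $p^{\nu}$. If it does, it lies in one of the
lifts and we may assume $z\in P$. Then $\beta z$ is uniformly distributed in
$z^{\perp}\cap P'\cong\ZZ_p^{r-1}$. So the average is $p^{\nu}/\theta_{\nu}$, where
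$$
\frac{1}{\theta_{\nu}}=\int_{\ZZ_p^{r-1}}\max\bigl(\|u\|/p,\,p^{-2\nu}\bigr)\,du\, .
$$
These numbers are rational, at most $1$, and decrease strictly to
$$
\frac1p\cdot\frac{1-p^{1-r}}{1-p^{-r}}=\frac{1}{\theta}\, .
$$
If $\delta$ is the degree of $Y_m\to Y$, the norm of $\dv(\pi^*a)$ is therefore
$$
\delta\,p^{\nu}\theta_{\nu}^{-1}\,(\Sigma+\theta_{\nu}D)\, .
$$
A very ample power of $\omega$ has a section that is non-zero at any given finite set of points of
$S$. The norms of the pullbacks of such sections under $\pi$ have no common zero on $Y^f$. This
proves the statement about base points.

Finally consider the normalization of a curve in $Y_m$ lying over $C$. On it the divisor of
$\pi^*a_r$ is effective. At a point where $I_y$ is $I_0$ or $I_2$ we have $I_y\cap I=0$, hence
$\Lambda'\cap P_y[1/p]=p^{\nu}P_y$. So at the points with $I_y=I_2$ Lemma \ref{arc} applies with
$i_r=(r-1)\nu$ and $i_{r+1}=r\nu$, and gives $\ord(\pi^*a_r)=p^{\nu}\ord(a_r)$. It follows that
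the norm of $\pi^*\omega$ has degree at least $\delta p^{\nu}b$ on $C$. Hence
$(\Sigma+\theta_{\nu}D)\cdot C\geq\theta_{\nu}b\geq b$.
\end{proof}

\bigskip

We can now finish the proof. By going-down there is an irreducible curve $C'\subset E$ through
$\tilde y$ that lies in a fibre of $E\to\GG_m^{r-2}$ and dominates $C$. Choose an irreducible
surface in $\tilde U$ that contains the image of $C'$ and is not contained in the exceptional
divisor. Let $B$ be a smooth projective model of this surface on which there is a smooth curve
$\hat C$ dominating $C'$.

Choose $k_0>0$ such that $k_0(\Sigma+\theta D)$ defines a line bundle on $\tilde U$ that is
trivial on $E$. Let $\tau$ be a generator of it near $\tilde y$ that restricts to a global
trivialization on $E$. For $f\in A_{jk_0}$ put $\hat f=f/\tau^j$, viewed as a rational function on
$B$. By Proposition \ref{upper} it is regular at the generic point of $\hat C$, and by Corollary
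\ref{cover} it is constant on $\hat C$.

Suppose that $A$ is finitely generated. Then so is $\bigoplus_jA_{jk_0}$. Subtracting constants we
find rational functions $u_1,\ldots,u_s$ on $B$ that vanish along $\hat C$ and are such that every
$\hat f$ is a polynomial in them. Choose an effective divisor $H$ on $B$, not containing $\hat C$,
that bounds the poles of all the $u_i$. Let $\hat f$ have order $w$ along $\hat C$. Monomials of
degree greater than $w$ in the $u_i$ have order greater than $w$. So $\hat f$ has the same leading
term along $\hat C$ as a polynomial of degree at most $w$, and this leading term is a section of
$\cO(wH-w\hat C)$ on $\hat C$. Consequently, if $\hat f$ and $\hat f'$ both have order $w$, then
\begin{equation}\label{bound}
\deg\bigl((\hat f/\hat f')|_{\hat C}\bigr)\leq c_0\,w, \qquad\text{where } c_0=(H-\hat C)\cdot\hat C\, .
\end{equation}

On the other hand, Proposition \ref{lower} gives for each $\nu$ a multiple $k$ of $k_0$ and two
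sections $f,f'$ of $k(\Sigma+\theta_{\nu}D)$ on $Y^f$ that have no common zero on $C$ and do not
vanish identically on $C$. They belong to $A_k$. Their quotient has degree at least $kb$ on $C$,
hence also on $\hat C$. Both $\hat f$ and $\hat f'$ have order
$$
w=k\,(\theta-\theta_{\nu})\ord_{\hat C}(D)
$$
along $\hat C$. Now \eqref{bound} gives
$$
0<b\leq c_0\,(\theta-\theta_{\nu})\ord_{\hat C}(D)\, ,
$$
and the right hand side tends to $0$. This contradiction shows that $A$ is not finitely generated.
By Lemma \ref{quotient} neither is $\cR'$, and Theorem \ref{main} is proved.

\begin{remark}
The proof also shows that the ring $A=\bigoplus_kH^0(Y\setminus D,\omega^k)$, which consists of
scalar-valued forms on a partial compactification of the ordinary Igusa variety of level $p$, is
not finitely generated. The automorphism $\Phi$ exists because the part of slope $0$ on $S_r$ is a
hyperbolic plane. If $n$ is odd, or if the group is not split at $p$, there is no such stratum,
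and our argument does not decide whether $\cR(S)$ is finitely generated.
\end{remark}

\end{document}
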